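\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\OO}{{\cal O}}
\newcommand{\BB}{{\cal B}}
\newcommand{\DD}{{\cal D}}
\newcommand{\HH}{{\cal H}}
\newcommand{\MM}{{\cal M}}
\newcommand{\PP}{{\cal P}}
\newcommand{\VV}{{\cal V}}
\newcommand{\pg}{{\mathfrak p}}
\newcommand{\nog}{{\mathfrak n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fract}{\operatorname{Fract}}
\newcommand{\Maxspec}{\operatorname{Maxspec}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof.}\ }
\begin{document}

\title{The degree, the center and the symplectic leaves\\
of quantum algebras at roots of 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
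\maketitle

\begin{abstract}
Let $R$ be a finitely generated $q$-deformation of an affine variety of
dimension $n$, and let $2r$ be the rank of the limit Poisson bracket.
We prove, for almost all primes $l$, that if the specialization of $R$ at a
primitive $l$th root of 1 satisfies a polynomial identity, then its degree is
$l^r$. Suppose that this happens for a set of primes of positive density and
that $R$ has a basis with linearly growing structure constants. Then the center
of $\Fract(R)$ has transcendence degree $n-2r$, and the symplectic leaves of
maximal dimension are algebraic, both in the classical limit and in the variety
of center. No solvability, PBW basis or torus action is assumed.
\end{abstract}

\section{Introduction}

The quantum algebras met in practice share a striking property. They depend on a
parameter $q$, they are commutative at $q=1$, and they are finite over the center
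when $q$ is a root $\eps$ of 1. The quantum adjoint action of De Concini, Kac and
Procesi turns the variety of center into a Poisson variety, and one hopes to read
off the representations from its symplectic leaves. Panov's list of problems in
[P2] begins with the following two. Here $l$ is the order of $\eps$.

\smallskip\noindent
{\it Problem 1.} Is every symplectic leaf algebraic, that is, Zariski open in its
Zariski closure?

\smallskip\noindent
{\it Problem 2.} Does an irreducible representation over a leaf $\Omega$ have
dimension $l^{\frac12\dim\Omega}$?

\smallskip\noindent
The second goes back to [DCKP] and [DCP]. Panov solved both for a large class of
quantum solvable algebras [P1], [P2]; see also [P3]. His method localizes the
algebra, stratum by stratum, to twisted Laurent polynomials.

Outside the solvable case the equality of Problem 2 fails at special points, as
the finite dimensional modules of $U_q(\mathfrak{sl}_2)$ show. There one expects
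divisibility, which is known for $U_\eps(\mathfrak g)$ [S]. The equality is
expected at a general point, where it gives the degree of the algebra. It has
been established one family at a time: for quantum groups [DCP], skein algebras
[FKL2], quantized character varieties and multiplicative quiver varieties [GJS],
and graph algebras [BFR]. Each proof uses the special form of the algebra, such
as a filtration with twisted polynomial associated graded ring or a Hamiltonian
reduction. Algebraicity of leaves is likewise obtained by identifying the leaves
or their equations explicitly.

We show that these facts have a common cause: they follow from finiteness at
roots of 1. By a quantum algebra we mean any finitely generated free deformation
$R$ of an affine domain $R_1$ that can be defined over a finitely generated ring
(Definition 2.1). Put $X=\Maxspec R_1$ and $n=\dim X$, and let $2r$ be the maximal
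dimension of a symplectic leaf of $X$.

\st{Theorem A} {\it Let $R$ be any quantum algebra. For all but finitely many
primes $l$ the following holds. If $\eps$ has order $l$ and $R_\eps$ satisfies a
polynomial identity, then the maximal dimension of an irreducible representation
of $R_\eps$ equals $l^r$.}

\medskip
Problem 1 cannot be solved in this generality by looking at one root of 1, or at
finitely many (Example 2.5). We use many roots at once, together with a growth
condition. We call $R$ tame if it has a basis of growth $n$ in which
multiplication by a fixed element, applied to a basis element of size $m$, has
coefficients of degree $O(m)$ in $q$ (Definition 2.2).

\st{Theorem B} {\it Let $R$ be tame. Suppose that $R_\eps$ satisfies a polynomial
identity whenever the order of $\eps$ lies in a set $\PP$ of primes of positive
lower density. Then the center of $\Fract(R)$ has transcendence degree $n-2r$
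over $\Cb(q)$. The field $\Cb(X)$ contains $n-2r$ algebraically independent
Casimir functions that are limits of central elements, and every leaf of $X$ of
dimension $2r$ is algebraic.}

\st{Theorem C} {\it Suppose in addition that these $R_\eps$ are finite over their
centers. Then, for all but finitely many $l\in\PP$, the maximal dimension of a
leaf in the variety of center of $R_\eps$ is $2r$, and all leaves of this
dimension are algebraic. Over a general point there is exactly one irreducible
representation, and its dimension is $l^{\frac12\dim\Omega}$, where $\Omega$ is
the leaf through the point.}

\medskip
Theorem B starts from polynomial identities at roots of 1 and produces central
elements at generic $q$, of which none were given. In particular, $\Fract(R)$ has
a central element transcendental over $\Cb(q)$ if and only if $X$ has no open
leaf. The limits of our results should be stated too. They concern prime orders
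and leaves of maximal dimension. They say something about smaller leaves only
through quotients of $R$ (Remark 5.4), so they do not replace the results of [P2]
on all strata of a solvable algebra. We do not know whether tameness can be
removed from Theorems B and C.

Theorem A is proved in Section 3. The number $\eps-1$ is $l$-adically small, so
$R_\eps$ is a deformation of a commutative ring of characteristic $l$. A lemma of
Ax [Ax] shows that every Casimir function of this ring lifts to the center. The
closest general result known to us is due to Etingof [E]: a PI formal deformation
of a domain in characteristic $p$ has degree a power of $p$. The use of Poisson
brackets and $p$th powers of Hamiltonian derivations in such questions comes from
Premet and Skryabin [PS] and from Bezrukavnikov and Kaledin [BK].

The statement on the center in Theorem B is proved in Section 4. If the center
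were too small, a certain nonzero determinant would have more zeros at roots of 1
than its degree allows. This is the pattern of the algebraicity criteria of
D.~and G.~Chudnovsky [CC] and Bost [Bo], with cyclotomic polynomials in place of
prime numbers. For linear $q$-difference equations, roots of 1 play this role in
the work of Di Vizio and Hardouin [DV], [DVH]. Our theorem is an analogue of these
results and does not use them. For enveloping algebras in large characteristic,
Tikaradze's appendix to [MST] deduces the degree from the center in
characteristic zero; our implication goes the opposite way. The statements on
leaves are proved in Section 5.

\section{Quantum algebras and tame bases}

Fix a polynomial $s\in\Cb[q]$ with $s(1)\ne0$ and put $C=\Cb[q,s^{-1}]$. For a
$C$-algebra $R$ and $\eps\in\Cb$ with $s(\eps)\neq0$, we write
$R_\eps=R/(q-\eps)R$, and $Z_\eps$ for the center of $R_\eps$.

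\st{Definition 2.1} A {\it quantum algebra} is a $C$-algebra $R$ with a $C$-basis
$\BB$ such that:

1) $R_1$ is a commutative domain;

2) for some finitely generated subring $B\subset\Cb$ containing the coefficients
of $s$, the $B[q,s^{-1}]$-span $R_B$ of $\BB$ is a finitely generated unital
$B[q,s^{-1}]$-subalgebra of $R$.

\medskip
The ring $B$ may be enlarged at will. In particular, we can make $R_B$ contain
any given finite subset of $R$.

If $u\in R$ specializes to an element of $Z_\eps$, then $(q-\eps)^{-1}\ad u$
induces a derivation $\DD_u$ of $R_\eps$, the quantum adjoint action. The formula
$\{u_\eps,z\}=\DD_u(z)$ defines a Poisson bracket on $Z_\eps$. For $\eps=1$ this is
a bracket on the whole of $R_1$.

In a Poisson field $L$ we write $H_f=\{f,\cdot\,\}$. We call $f$ a {\it Casimir
element} if $H_f=0$. The {\it rank} of the bracket is the dimension of the
$L$-span of all $H_f$. We keep the notation $X$, $n$, $r$ of the Introduction, so
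that $2r$ is the rank of the bracket on $\Cb(X)$. Fix $x_1,\ldots,x_{2r}\in R$ with
$$
\det\big(\{x_i,x_j\}\big)_{i,j=1}^{2r}\ne0\quad\mbox{in }R_1,\eqno(2.1)
$$
and put $x^\alpha=x_1^{\alpha_1}\cdots x_{2r}^{\alpha_{2r}}$.

We recall some standard facts [BGd, Chapters I.13 and III.1]. A domain satisfying
a polynomial identity (a PI domain) has a skew field of fractions, obtained by
inverting the nonzero central elements. This skew field has finite dimension $N^2$
over its center, and $N$ is called the {\it degree}. For a finitely generated
$\Cb$-algebra, $N$ is the maximal dimension of an irreducible representation. If
the algebra is finite over its center, then over each point of a dense open subset
of the variety of center there is exactly one irreducible representation, and it
has dimension $N$.

For an integer $t\ge0$ put
$$
C_t=\{f/s^t:\ f\in\Cb[q],\ \deg f\le t(1+\deg s)\}.
$$
These subspaces increase and exhaust $C$, and $C_tC_{t'}\subset C_{t+t'}$. A nonzero
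element of $C_t$ has at most $t(1+\deg s)$ zeros in $\{s\ne0\}$, counted with
multiplicity. For $\BB'\subset\BB$ we write $C_t\BB'$ for the set of linear
combinations of elements of $\BB'$ with coefficients in $C_t$.

\st{Definition 2.2} A quantum algebra is {\it tame} if $\BB$ is a union of finite
sets $\BB_1\subset\BB_2\subset\cdots$ such that:

1) $|\BB_m|=O(m^n)$;

2) for every $y\in R$ there is an integer $c$ such that $yb$ and $by$ lie in
$C_{cm}\BB_{m+c}$ for all $m$ and all $b\in\BB_m$.

\medskip
The elements $y$ satisfying 2) form a $C$-subalgebra, so it is enough to check 2)
on generators. The next three examples are not used in the proofs.

\st{Example 2.3} Let $R$ be a normal quantum solvable algebra of [P2], with
generators $\xi_1,\ldots,\xi_M$, that obeys Condition CN1 of that paper and is
commutative at $q=1$. Let $\BB_m$ consist of the ordered monomials whose exponents
have absolute sum at most $m$. The skew derivation $\delta_1$ is locally nilpotent
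[P2, Propositions 2.4 and 2.16]. Hence for $j>1$
$$
\xi_j\xi_1^a=\sum_{k<N}\gamma_k(a)\,\xi_1^{a-k}\,\delta_1^k(\xi_j),
$$
where $N$ does not depend on $a$. Each $\gamma_k(a)$ is a $q$-binomial coefficient
times a signed power of $q$, and has degree $O(|a|)$. The elements
$\delta_1^k(\xi_j)$ do not involve $\xi_1$, so induction on $M$ gives 2) for left
multiplication. Right multiplication is treated in the same way, starting from
$\xi_M$. Thus $R$ is tame.

\st{Example 2.4} Let $R$ be the Kauffman bracket skein algebra of a closed
oriented surface of genus $g\ge2$. It is a quantum algebra with $n=2r=6g-6$, and
the multicurves form a basis (see [PrS] and the references there). Let $\BB_m$
consist of the multicurves of length at most $m$ in a fixed hyperbolic metric.
There are $O(m^{6g-6})$ of them. A fixed curve meets such a multicurve in $O(m)$
points, and resolving these crossings gives 2). So $R$ is tame. It is finite over
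its center at roots of 1 [FKL1]. For large prime $l$, Theorem A gives the degree
$l^{3g-3}$, in agreement with [FKL2].

\st{Example 2.5} Fix $N\ge1$ and an irrational number $\lambda$. Put
$f=1+\lambda(q^N-1)$ and $s=qf$. Let $R$ be generated by $t^{\pm1},x^{\pm1},y^{\pm1}$
with the relations
$$
tx=qxt,\qquad ty=fyt,\qquad xy=yx .
$$
This algebra is tame. If the order $l$ of $\eps$ divides $N$, then $R_\eps$ is
finite over its center, which is generated by $t^{\pm l},x^{\pm l},y^{\pm1}$. We have
$$
\{t^l,x^l\}=l^2\eps^{-1}t^lx^l,\qquad \{t^l,y\}=lN\lambda\,\eps^{-1}t^ly,\qquad
\{x^l,y\}=0 .
$$
The leaves are two-dimensional and Zariski dense in a three-dimensional torus. So
finiteness over the center at any prescribed finite set of roots of 1 does not
imply algebraicity of leaves.

\section{The degree at roots of 1}

In this section $R$ is any quantum algebra. Enlarge $B$ so that it contains
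$s(1)^{-1}$, is smooth over $\Zb$, and $x_i\in R_B$. For a homomorphism of $B$ to a
field $k$, put $R_{1,k}=(R_B/(q-1)R_B)\otimes_Bk$. This is a Poisson algebra. After
inverting one more element of $B$, we may assume that every $R_{1,k}$ is a domain
[EGA, 9.7.7] in which the determinant (2.1) is nonzero. The minors of larger size
vanish already over $B$. So the bracket on $\Fract(R_{1,k})$ has rank $2r$.

We call a prime $l$ {\it good} if $l\ge3$ and $l$ is not invertible in $B$. All but
finitely many primes are good. Fix a good $l$ and a primitive $l$th root $\eps$ of
1. Let $\pg$ be a minimal prime of $B$ over $l$. By smoothness, $B_\pg$ is a discrete
valuation ring with uniformizer $l$. The $l$th cyclotomic polynomial is an
Eisenstein polynomial in $q-1$ over $B_\pg$. So $\OO=B_\pg[\eps]$ is a discrete
valuation ring with uniformizer $\pi=\eps-1$. Let $k$ be its residue field and $v$
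its valuation:
$$
v(\pi)=1,\qquad v(l)=l-1 .
$$
Let $R_\OO$ be the specialization of $R_B$ under $B[q,s^{-1}]\to\OO$,
$q\mapsto\eps$. It is $\OO$-free with basis $\BB$, and
$$
R_\OO/\pi R_\OO=R_{1,k},\qquad R_\eps=R_\OO\otimes_\OO\Cb .
$$

\st{Lemma 3.1} {\it The algebra $R_\eps$ is a domain. It is PI if and only if
$R_\OO$ is PI, and this property does not depend on the choice of the primitive
$l$th root $\eps$.}

\pf Extend $v$ to a valuation of $\Cb$, with residue field $k'$. Define the value of
an element of $R_\eps$ as the least value of its coordinates in $\BB$. Since
$R_{1,k'}$ is a domain, this function is a valuation, so $R_\eps$ is a domain. A PI
domain satisfies a standard identity, which is multilinear with integer
coefficients. This gives the equivalence. Finally, the ring $R_\OO$ does not depend
on $\eps$ up to isomorphism, because the cyclotomic polynomial is irreducible over
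$\Fract(B)$. $\Box$

\medskip
From now on $R_\eps$ is PI. Let $D=\Fract(R_\OO)$ and let $F$ be its center. The
valuation $v$ extends to $D$, with values in $\Zb$. Its valuation ring $A$ is obtained
from $R_\OO$ by inverting the central elements of value $0$. Hence the residue ring
$$
L=A/\pi A=\Fract(R_{1,k})
$$
is a field of characteristic $l$. We denote residues by a bar. The Poisson bracket
of $L$ is given by $\{\bar a,\bar b\}=\overline{\pi^{-1}[a,b]}$. Let $E\subset L$ be
the field of Casimir elements, and let $\bar F$ be the residue field of $F$.

We need the following result [Ax, Proposition 1]. {\it Let $F'$ be a complete
valued field of characteristic $0$ and residue characteristic $l$. Let $c$ be
algebraic over $F'$, and suppose that $v(c'-c)\ge\mu$ for all conjugates $c'$ of $c$.
Then there is $z\in F'$ with}
$$
v(c-z)\ge\mu-\frac{l}{(l-1)^2}\,v(l).\eqno(3.1)
$$

\st{Lemma 3.2} {\it
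{\rm1)} $\bar F=E$. Elements of $A$ whose residues form a basis of $L$ over $E$
form a basis of $D$ over $F$.

{\rm2)} Every $a\in D\setminus F$ can be written as $a=z+\pi^jg$ with $z\in F$,
$j\in\Zb$, $g\in A$ and $H_{\bar g}\ne0$.

{\rm3)} For every $f\in A$ there are $z\in F\cap A$ and $g\in A$ with
$f^l=z+\pi^{l-1}g$. If $u$ denotes the unit $l/\pi^{l-1}$, then}
$$
H_{\bar f}^{\,l}+\bar u\,\bar f^{\,l-1}H_{\bar f}=H_{\bar g}.\eqno(3.2)
$$

\pf 1) Let $\widehat D$, $\widehat A$, $\widehat F$ be the completions. The algebra
$D\otimes_F\widehat F$ is simple. Its image in $\widehat D$ is dense, and it is closed
because it has finite dimension over $\widehat F$. So
$\widehat D=D\otimes_F\widehat F$. The element $\pi$ is a uniformizer of both
$\widehat F$ and $\widehat D$. Therefore lifts of a basis of $L$ over $\bar F$ are
linearly independent over $\widehat F$, and by completeness they form a basis of
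$\widehat A$ over the valuation ring of $\widehat F$. It remains to prove that
$\bar F=E$.

The inclusion $\bar F\subset E$ is clear. Let $c\in A$ with $\bar c\in E$. Then
$[c,\widehat A]\subset\pi^2\widehat A$. The operator $\pi^{-2}\ad c$ thus preserves the
lattice $\widehat A$, so all eigenvalues of $\ad c$ have value at least $2$. Over an
algebraic closure of $\widehat F$, the algebra $\widehat D$ becomes a matrix algebra
and $c$ becomes a diagonalizable matrix whose eigenvalues are the conjugates of $c$.
So every difference of two conjugates is an eigenvalue of $\ad c$. By (3.1) with
$\mu=2$, there is $z\in\widehat F$ with
$$
v(c-z)\ge2-\frac{l}{l-1}>0 .
$$
Hence $\bar c=\bar z\in\bar F$.

2) Choose $b$ with $[a,b]\ne0$. For every $z\in F$ we have
$v(a-z)\le v([a,b])-v(b)$. Choose $z$ so that $j=v(a-z)$ is maximal, and put
$g=\pi^{-j}(a-z)$. If $\bar g$ belonged to $E=\bar F$, we could increase $j$.

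3) We use the identity
$$
[f^l,a]=\sum_{i=1}^{l}\binom li(\ad f)^i(a)\,f^{l-i}.\eqno(3.3)
$$
Let $a\in A$. The terms with $1<i<l$ have value at least $l+1$. The terms with $i=1$
and $i=l$ have value at least $l$. So $\pi^{-l}\ad(f^l)$ preserves $A$, and its
reduction is the left side of (3.2). If $f^l\in F$, take $g=0$. Otherwise write
$f^l=z+\pi^jg'$ as in 2). Then $\pi^{-j-1}\ad(f^l)$ preserves $A$ and has nonzero
reduction, so $j\ge l-1$. Take $g=\pi^{j-l+1}g'$. $\Box$

\st{Lemma 3.3} {\it
{\rm1)} The monomials $\bar x^\alpha$, $0\le\alpha_i<l$, form a basis of $L$ over $E$.

{\rm2)} If $\sum_i\lambda_i\bar x_i^{\,l-1}H_{\bar x_i}=H_g$ with $\lambda_i\in E$ and
$g\in L$, then all $\lambda_i$ are zero.}

\pf Let $\HH$ be the $L$-span of the derivations $H_f$, $f\in L$. It is closed under
commutators. By (3.2) it contains every $H_f^l$. Hence it is closed under $l$th
powers, by Jacobson's formula for the $l$th power of a sum and Hochschild's formula
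$(aY)^l=a^lY^l+(aY)^{l-1}(a)Y$.

The dimension of $\HH$ is $2r$. By (2.1), the $H_{\bar x_i}$ form a basis, and the map
$Y\mapsto(Y(\bar x_j))_j$ is an isomorphism $\HH\to L^{2r}$. Define $Y_i\in\HH$ by
$Y_i(\bar x_j)=\delta_{ij}$. The derivations $[Y_i,Y_j]$ and $Y_i^l$ lie in $\HH$ and
annihilate all the $\bar x_m$, so they are zero. The common kernel of the $Y_i$ is $E$.

If a derivation $Y$ of a field of characteristic $l$ satisfies $Y^l=0$ and $Y(x)=1$,
then $1,x,\ldots,x^{l-1}$ is a basis of the field over $\ker Y$. Applying this to
$Y_1,\ldots,Y_{2r}$ in turn gives 1).

By 1) and the Leibniz rule, $H_g=\sum_iY_i(g)H_{\bar x_i}$. So in 2) we have
$Y_i(g)=\lambda_i\bar x_i^{\,l-1}$. Applying $Y_i^{l-1}$ gives
$0=(l-1)!\,\lambda_i$. $\Box$

\st{Theorem 3.4} {\it Let $l$ be a good prime and suppose that $R_\eps$ is PI. Then
the monomials $x^\alpha$, $0\le\alpha_i<l$, form a basis of $\Fract(R_\eps)$ over its
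center. In particular, $R_\eps$ has degree $l^r$.}

\pf By Lemmas 3.2 and 3.3 these monomials form a basis of $D$ over $F$. So they form
a basis of $D\otimes_\OO\Cb$ over its center $F\otimes_\OO\Cb$. This ring is a central
localization of the domain $R_\eps$. Inverting its nonzero central elements gives
$\Fract(R_\eps)$. $\Box$

\medskip
This proves Theorem A. Next we compare the bracket on the center with the bracket
in the classical limit.

\st{Proposition 3.5} {\it Under the assumptions of Theorem 3.4, the Poisson bracket
on $\Fract(Z_\eps)$ has rank at least $2r$.}

\pf {\it Step 1: a first order deformation of $A$.} Put $\tau=q-\eps$, and let
$\widetilde R$ be the specialization of $R_B$ to $\OO[q]/(\tau^2)$. Consider the elements
$w\in\widetilde R$ whose image in $R_\OO$ is central and has value $0$. They are regular
and satisfy $(\ad w)^2=0$, so they form an Ore set. Let $\widetilde A$ be the
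localization. Then $\widetilde A/\tau\widetilde A=A$, and multiplication by $\tau$
identifies $A$ with $\tau\widetilde A$.

Put $h=q-1=\pi+\tau$. This element is regular, since $h(\pi-\tau)=\pi^2$. The ring
$\widetilde A/h\widetilde A$ is commutative, being a localization of a commutative ring.
If $\tilde z\in\widetilde A$ lifts $z\in F\cap A$, then $\tau^{-1}\ad\tilde z$ defines a
derivation of $A$. Its restriction to $F$ is $\{z,\cdot\,\}$, for the bracket on $F$
which extends the bracket on the center of $R_\OO$. Since $Z_\eps$ is obtained from the
latter center by extension of scalars, it suffices to bound the rank on $F$.

{\it Step 2: the adjoint action of an $l$th power.} Write $x_i^l=z_i+\pi^{l-1}g_i$ as in
Lemma 3.2. Lift $z_i$ to $\tilde z_i=x_i^l-h^{l-1}\tilde g_i$, where $\tilde g_i$ lifts
$g_i$. Let $a\in\widetilde A$. Formula (3.3) gives
$$
[\tilde z_i,a]=lh\,\varphi+h^l\psi,\qquad\varphi,\psi\in\widetilde A,
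$$
where the image of $\varphi$ in $L$ is $\bar x_i^{\,l-1}\{\bar x_i,\bar a\}$. Substituting
$lh=l\pi+l\tau$ and $h^l=\pi^l+l\pi^{l-1}\tau$, we obtain
$$
[\tilde z_i,a]=\pi^l(u\varphi+\psi)+l\tau(\varphi+\pi^{l-1}\psi).
$$
The left side lies in $\tau\widetilde A$, and $A$ has no $\pi$-torsion. Hence
$u\varphi+\psi=\tau\gamma$ for some $\gamma$, and
$$
\tau^{-1}[\tilde z_i,a]=l\varphi+l\pi^{l-1}\psi+\pi^l\gamma\quad\mbox{in }A .
$$
Since $v(\pi^l/l)=1$, the derivation $\partial_i=(l\tau)^{-1}\ad\tilde z_i$ preserves $A$,
and its reduction modulo $\pi$ is $\bar x_i^{\,l-1}H_{\bar x_i}$.

{\it Step 3.} We claim that the restrictions of $\partial_1,\ldots,\partial_{2r}$ to $F$ are
linearly independent over $F$. Otherwise some $\partial=\sum\lambda_i\partial_i$ vanishes
on $F$, where $\lambda_i\in F$ and $\min v(\lambda_i)=0$. By the Skolem--Noether theorem,
$\partial=\ad a$ for some $a\in D$. The reduction of $\partial$ is
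$\sum\bar\lambda_i\bar x_i^{\,l-1}H_{\bar x_i}$, which is nonzero. Write $a=z+\pi^jg$ as in
Lemma 3.2. Then necessarily $j=-1$, and the reduction of $\partial$ is $H_{\bar g}$. This
contradicts Lemma 3.3. So the derivations $\{z_i,\cdot\,\}$ of $F$ are independent.
$\Box$

\medskip
The same lemmas restrict the possible classical limits. For instance, the next
corollary excludes the constant bracket on $\Cb^{2r}$, $r>0$, and the linear bracket on
the dual of a nonzero semisimple Lie algebra.

\st{Corollary 3.6} {\it Suppose that $H_f$ is nonzero and locally nilpotent for some
$f\in R_1$. Then $R_\eps$ is PI for only finitely many roots $\eps$ of prime order.}

\pf We may choose the $x_i$ in (2.1) so that $x_1$ lifts $f$. For large $l$ the
derivation $H_{\bar x_1}^l$ annihilates a set of generators of $R_{1,k}$, so it is zero. If
$R_\eps$ were PI, then (3.2) would contradict Lemma 3.3. $\Box$

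\section{The center at generic $q$}

In this section $R$ is tame. We are given a set $\PP$ of primes of positive lower
density among all primes, such that $R_\eps$ is PI whenever the order of $\eps$ lies in
$\PP$. Removing finitely many primes, we assume that all primes in $\PP$ are good.

The $(q-1)$-adic order is a valuation on $R$, because $R_1$ is a domain. So $R$ is a
domain. By tameness, $R\otimes_C\Cb(q)$ has Gelfand--Kirillov dimension at most $n$, so it
is an Ore domain [KL, Chapter 4]. Let $Q$ be its skew field of fractions and $Z$ the
center of $Q$. The valuation extends to $Q$, with residue field $\Cb(X)$. The residue
field $\bar Z$ of $Z$ consists of Casimir elements.

By (2.1), the images of $x_1,\ldots,x_{2r}$ are algebraically independent over the field
of Casimir elements of $\Cb(X)$. So the number
$$
n'=\trdeg_{\bar Z}\Cb(X)
$$
is at least $2r$. We shall prove that it equals $2r$. The following lemma is a standard
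argument of Martindale's type.

\st{Lemma 4.1} {\it Let $a_i\in R$ be linearly independent over $Z$, and let $b_j\in R$ be
linearly independent over $\Cb(q)$. Then the operators $u\mapsto a_iub_j$ on $R$ are
linearly independent over $\Cb(q)$.}

\pf A dependence gives elements $e_i\in Q$, not all zero, with $\sum a_iue_i=0$ for all
$u\in R$. Among such relations take one with the fewest nonzero $e_i$. Multiplying on the
right, make one of the $e_i$ equal to 1. For $w\in R$ we get the shorter relation
$\sum a_iu[w,e_i]=0$. So all $e_i$ are central. Taking $u=1$ gives a dependence of the
$a_i$ over $Z$. $\Box$

\st{Theorem 4.2} {\it We have $\trdeg_\Cb\bar Z=\trdeg_{\Cb(q)}Z=n-2r$.}

\pf Suppose that $n'>2r$. Below, $d$ is a large integer, and $c_1,c_2,\ldots$ are positive
constants which do not depend on $d$ or $l$.

{\it Step 1: a determinant.} Choose $y_1,\ldots,y_n\in R$ whose images in $R_1$ are
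algebraically independent over $\Cb$, and such that the first $n'$ images are algebraically
independent over $\bar Z$. Let $a_i$ run over the ordered monomials in $y_1,\ldots,y_{n'}$
with all exponents less than $d$. Let $b_j$ run over the analogous monomials in
$y_1,\ldots,y_n$. A linear relation can be scaled by a power of $q-1$ and reduced. So the
$a_i$ are independent over $Z$, and the $b_j$ are independent over $\Cb(q)$.

Form a matrix $M$ over $C$ with
$$
T=d^{\,n+n'}
$$
columns, indexed by the pairs $(i,j)$. Its rows are indexed by the pairs
$(u,b)\in\BB\times\BB$, and its entry is the coefficient of $b$ in $a_iub_j$. The {\it level}
of the row $(u,b)$ is the least $m$ with $u\in\BB_m$. The element $a_iub_j$ is obtained from
$u$ by at most $2nd$ multiplications by $y_1,\ldots,y_n$. So tameness gives
$$
a_iub_j\in C_{c_1d(m+d)}\BB_{m+c_1d}\qquad(u\in\BB_m).\eqno(4.1)
$$

By Lemma 4.1, $M$ has rank $T$ over $\Cb(q)$. Choose a basis of the span of the rows of level
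1 among these rows. Extend it by rows of level 2 to a basis of the span of the rows of level
at most 2, and so on. We obtain $T$ rows, of levels $m_1,\ldots,m_T$. For each $m$,
$$
\#\{\nu:m_\nu\le m\}=\mbox{the rank over $\Cb(q)$ of the rows of level at most $m$.}
\eqno(4.2)
$$
Let $\Delta\in C$ be the determinant of the chosen rows. It is nonzero, and by (4.1)
$$
\sum_{s(\eps)\ne0}\ord_\eps\Delta\le c_2\,d\sum_{\nu=1}^T(m_\nu+d).\eqno(4.3)
$$

{\it Step 2: the rank at a root of 1.} Let $\eps$ have order $l\in\PP$, and let $\rho_\eps$ be
the rank of the specialized matrix $M(\eps)$. Then
$$
\ord_\eps\Delta\ge T-\rho_\eps .
$$
A vector $(\lambda_{ij})\in\Cb^T$ lies in the kernel of $M(\eps)$ if and only if the operator
$$
\Phi(u)=\sum\lambda_{ij}\,a_iub_j
$$
vanishes on $R_\eps$. The same formula defines an operator on $\Fract(R_\eps)$, linear over
the center. By Theorem 3.4, $\Phi$ vanishes as soon as it annihilates the $l^{2r}$ monomials
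$x^\alpha$ with $0\le\alpha_i<l$. By tameness, these monomials lie in the span of
$\BB_{c_3l}$, where we take $c_3$ to be a positive integer. This has two consequences.

First, the rows of $M(\eps)$ of level at most $c_3l$ already have rank $\rho_\eps$. Rank cannot
increase under specialization, so (4.2) gives
$$
\ord_\eps\Delta\ge\#\{\nu:m_\nu>c_3l\}.\eqno(4.4)
$$
Second, by (4.1) every $\Phi(x^\alpha)$ lies in the span of $\BB_{c_3l+c_1d}$. Hence
$$
\rho_\eps\le l^{2r}\,|\BB_{c_3l+c_1d}|\le c_4\,l^{2r}(l+d)^n .
$$
Define $\Lambda>0$ by $2^nc_4\Lambda^{n+2r}=T/2$. Since $n'\ge2r+1$, we have
$$
\Lambda\ge c_5\,d^{\,1+1/(n+2r)}.\eqno(4.5)
$$
In particular $\Lambda\ge d$ for large $d$. Therefore
$$
\ord_\eps\Delta\ge T/2\qquad\mbox{if }l<\Lambda .\eqno(4.6)
$$

{\it Step 3: counting zeros.} Let $\theta(t)$ be the number of roots of 1 whose order lies in
$\PP$ and is less than $t$. For large $t$, the number of such orders is at least a constant
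multiple of $t/\log t$. The order $l$ contributes $l-1$ roots. A sum of $N$ distinct positive
integers is at least $N^2/2$, so
$$
\theta(t)\ge c_6\,t^2/(\log t)^2\qquad\mbox{for large }t.\eqno(4.7)
$$
Summing (4.4) over all these roots, we see that the left side of (4.3) is at least
$\sum_\nu\theta(m_\nu/c_3)$. By (4.6) it is also at least $\frac T2\theta(\Lambda)$. Adding the
two estimates gives
$$
\sum_{\nu=1}^T\Big(\theta(m_\nu/c_3)+\tfrac12\theta(\Lambda)\Big)\le
\sum_{\nu=1}^T2c_2\,d\,(m_\nu+d).\eqno(4.8)
$$
Fix $\nu$ and put $w=\max(m_\nu,\Lambda)$. The $\nu$th term on the right is at most $4c_2dw$.
By (4.7), the $\nu$th term on the left is at least
$$
\tfrac12\theta(w/c_3)\ge c_7\,\frac{w^2}{(\log w)^2}\ge
c_7\,w\,\frac{\Lambda}{(\log\Lambda)^2}.
$$
By (4.5), $\Lambda/(d(\log\Lambda)^2)$ tends to infinity with $d$. So for large $d$ every term
on the left of (4.8) exceeds the corresponding term on the right. This contradiction shows
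that $n'=2r$, that is, $\trdeg_\Cb\bar Z=n-2r$.

{\it Step 4.} Lifts to $Z$ of algebraically independent elements of $\bar Z$ are algebraically
independent over $\Cb(q)$. So $\trdeg_{\Cb(q)}Z\ge n-2r$.

Conversely, let $z_1,\ldots,z_e\in Z$ be algebraically independent over $\Cb(q)$. Choose
$0\neq w\in R$ with $z_iw\in R$ for all $i$. The monomials $x^\alpha$ are linearly independent
over $Z$. So the elements $z^\beta w^dx^\alpha$ with $|\alpha|,|\beta|\le d$ are linearly
independent over $\Cb(q)$. Each is a product of at most $2d$ of the elements $z_iw$, $w$, $x_j$.
By tameness they span a space of dimension $O(d^n)$. Their number has order $d^{\,e+2r}$, so
$e\le n-2r$. $\Box$

\section{Symplectic leaves and irreducible representations}

Symplectic leaves of a possibly singular affine Poisson variety are defined as in [BG],
through the stratification by successive singular loci. We use three facts from
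[BG, Section 3]. A subvariety defined by a Poisson ideal is a union of leaves. The Zariski
closure of a leaf is an irreducible Poisson subvariety. The singular locus of a Poisson variety
is a Poisson subvariety.

\st{Lemma 5.1} {\it Let $Y$ be an irreducible affine Poisson variety of dimension $n$ over
$\Cb$. Suppose that $\Cb(Y)$ contains $n-2r$ algebraically independent Casimir elements. Then
the Zariski closure of every leaf has dimension at most $2r$, and every leaf of dimension $2r$
is algebraic.}

\pf Let $K\subset\Cb(Y)$ be the field generated by the given Casimir elements, and let
$\chi\in Y$. The character $\chi$ extends to a place of $\Cb(Y)$ with values in $\Cb$. Let $\VV$
be its valuation ring, and let $\nog$ be the maximal ideal of $\VV\cap K$. Put
$$
I=\Cb[Y]\cap\nog\,\Cb[Y].
$$
This is a Poisson ideal, because $\nog$ consists of Casimir elements. It vanishes at $\chi$,
because $\nog\,\Cb[Y]$ lies in the maximal ideal of $\VV$.

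Any $2r+1$ elements of $\Cb[Y]$ satisfy a nonzero polynomial relation over $K$. Scale it so that
all coefficients lie in $\VV\cap K=\Cb\oplus\nog$ and one of them is 1. Dropping the components
in $\nog$ gives a nonzero relation over $\Cb$ modulo $I$. Hence $\dim\Cb[Y]/I\le2r$. The leaf
$\Omega$ through $\chi$ lies in the zero set of $I$, which proves the first claim.

Now let $\dim\Omega=2r$. Its closure $\overline\Omega$ is an irreducible Poisson variety of
dimension $2r$. Let $U\subset\overline\Omega$ be the Zariski open set where the bracket has rank
$2r$. The singular locus of $\overline\Omega$ is a Poisson subvariety of smaller dimension, so
it misses $U$. Thus $U$ is a connected symplectic manifold, and it is a single leaf. Hence
$\Omega=U$. $\Box$

\st{Theorem 5.2} {\it Under the assumptions of Section 4, every symplectic leaf of $X$ of the
maximal dimension $2r$ is algebraic.}

\pf Apply Theorem 4.2 and Lemma 5.1. $\Box$

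\medskip
This completes the proof of Theorem B. The next theorem is Theorem C.

\st{Theorem 5.3} {\it Keep the assumptions of Section 4, and suppose that $R_\eps$ is finite
over $Z_\eps$ whenever the order $l$ of $\eps$ lies in $\PP$. Put $\MM=\Maxspec Z_\eps$. For all
but finitely many $l\in\PP$:

{\rm1)} $\MM$ is irreducible of dimension $n$, and the maximal dimension of its leaves is $2r$;

{\rm2)} every leaf of $\MM$ of dimension $2r$ is algebraic;

{\rm3)} for $\chi$ in a dense open subset of $\MM$, there is exactly one irreducible
representation of $R_\eps$ over $\chi$. Its dimension is $l^{\frac12\dim\Omega_\chi}$, where
$\Omega_\chi$ is the leaf through $\chi$.}

\pf By Theorem 4.2 there are $z_1,\ldots,z_{n-2r}\in Z$ with algebraically independent residues
in $\Cb(X)$. Write $z_j=a_jw^{-1}$ with $a_j,w\in R$ and $w\notin(q-1)R$. Enlarge $B$ so that
$a_j,w\in R_B$. The functions $a_j/w$ define a dominant map from an open subset of $X$ to an
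affine space. By Chevalley's theorem, after inverting an element of $B$ we may assume that $w$
is nonzero in every $R_{1,k}$ and that the $a_j/w$ are algebraically independent over $k$ in
every $\Fract(R_{1,k})$. This discards only finitely many primes.

Let $\eps$ have one of the remaining orders $l\in\PP$. We use the notation of Section 3. Then
$v(w_\eps)=0$. Since $z_j$ is central, $a_juw=wua_j$ for all $u\in R$. This identity specializes,
so $z_{j,\eps}=a_{j,\eps}w_\eps^{-1}$ lies in $F\cap A$. The residues of these elements in $L$ are
algebraically independent over $k$. Hence the $z_{j,\eps}$ are algebraically independent over
$\Fract(\OO)$. After extension of scalars they are algebraically independent over $\Cb$ in
$\Fract(Z_\eps)$.

We check that they are Casimir elements. If $p_1,p_2\in R$ and $p_1=z_jp_2$, then
$p_1w=p_2a_j$, so $p_{1,\eps}=z_{j,\eps}p_{2,\eps}$. Let $u\in R$ specialize to an element of
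$Z_\eps$. From $a_j=z_jw$ we get
$$
(q-\eps)^{-1}[u,a_j]=z_j\,(q-\eps)^{-1}[u,w].
$$
Therefore $\DD_u(a_{j,\eps})=z_{j,\eps}\DD_u(w_\eps)$. Extend $\DD_u$ to $\Fract(R_\eps)$ and
apply it to $a_{j,\eps}=z_{j,\eps}w_\eps$. We obtain $\DD_u(z_{j,\eps})=0$.

The ring $Z_\eps$ is a domain by Lemma 3.1, and it is finitely generated by the Artin--Tate
lemma. By tameness, $R_\eps$ has Gelfand--Kirillov dimension at most $n$, so $\dim\MM\le n$. The
rank of the bracket is at least $2r$ by Proposition 3.5. It is at most $\dim\MM-(n-2r)$, because
of the Casimir elements just constructed. Hence $\dim\MM=n$ and the rank is $2r$. This proves 1),
and Lemma 5.1 gives 2).

A general point of $\MM$ lies on a leaf of dimension $2r$. By Theorem 3.4, it carries exactly
one irreducible representation, of dimension $l^r$. This proves 3). $\Box$

\st{Remark 5.4} Polynomial identities pass to quotients. So if $I$ is an ideal for which $R/I$ is
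again a tame quantum algebra, then Theorem 5.2 applies to $R/I$. It shows that the leaves of
maximal dimension in the corresponding subvariety of $X$ are algebraic.

\medskip
We have not been able to reach the remaining leaves, and we propose the following.

\st{Conjecture 5.5} Let $R$ be a tame quantum algebra which is finite over its center at all but
finitely many roots of 1. Then every symplectic leaf of $X$ is algebraic.

\begin{thebibliography}{FKL2}

\bibitem[Ax]{Ax} J.~Ax, Zeros of polynomials over local fields. The Galois action,
J. Algebra 15 (1970), 417--428.

\bibitem[BFR]{BFR} S.~Baseilhac, M.~Faitg, P.~Roche, On the structure and representations of
quantum graph algebras at roots of unity, arXiv:2601.08789.

\bibitem[BG]{BG} K.~A.~Brown, I.~Gordon, Poisson orders, symplectic reflection algebras and
representation theory, J. Reine Angew. Math. 559 (2003), 193--216.

\bibitem[BGd]{BGd} K.~A.~Brown, K.~R.~Goodearl, Lectures on algebraic quantum groups,
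Birkh\"auser, 2002.

\bibitem[BK]{BK} R.~Bezrukavnikov, D.~Kaledin, Fedosov quantization in positive characteristic,
J. Amer. Math. Soc. 21 (2008), 409--438.

\bibitem[Bo]{Bo} J.-B.~Bost, Algebraic leaves of algebraic foliations over number fields,
Publ. Math. IH\'ES 93 (2001), 161--221.

\bibitem[CC]{CC} D.~V.~Chudnovsky, G.~V.~Chudnovsky, Applications of Pad\'e approximations to the
Grothendieck conjecture on linear differential equations, Lecture Notes in Math. 1135 (1985),
52--100.

\bibitem[DCKP]{DCKP} C.~De Concini, V.~G.~Kac, C.~Procesi, Some quantum analogues of solvable Lie
groups, arXiv:hep-th/9308138.

\bibitem[DCP]{DCP} C.~De Concini, C.~Procesi, Quantum groups, Lecture Notes in Math. 1565 (1993),
31--140.

\bibitem[DV]{DV} L.~Di Vizio, Arithmetic theory of $q$-difference equations: the $q$-analogue of
Grothendieck--Katz's conjecture on $p$-curvatures, Invent. Math. 150 (2002), 517--578.

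\bibitem[DVH]{DVH} L.~Di Vizio, C.~Hardouin, Intrinsic approach to Galois theory of $q$-difference
equations, Mem. Amer. Math. Soc. 279 (2022).

\bibitem[E]{E} P.~Etingof, A PI degree theorem for quantum deformations, J. Algebra 466 (2016),
308--313.

\bibitem[EGA]{EGA} A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV$_3$,
Publ. Math. IH\'ES 28 (1966).

\bibitem[FKL1]{FKL1} C.~Frohman, J.~Kania-Bartoszynska, T.~L\^e, Unicity for representations of the
Kauffman bracket skein algebra, Invent. Math. 215 (2019), 609--650.

\bibitem[FKL2]{FKL2} C.~Frohman, J.~Kania-Bartoszynska, T.~L\^e, Dimension and trace of the Kauffman
bracket skein algebra, Trans. Amer. Math. Soc. Ser. B 8 (2021), 510--547.

\bibitem[GJS]{GJS} I.~Ganev, D.~Jordan, P.~Safronov, The quantum Frobenius for character varieties
and multiplicative quiver varieties, arXiv:1901.11450.

\bibitem[KL]{KL} G.~R.~Krause, T.~H.~Lenagan, Growth of algebras and Gelfand--Kirillov dimension,
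revised edition, Amer. Math. Soc., 2000.

\bibitem[MST]{MST} B.~Martin, D.~Stewart, L.~Topley, A proof of the first Kac--Weisfeiler conjecture
in large characteristics, with an appendix by A.~Tikaradze, Represent. Theory 23 (2019), 278--293.

\bibitem[P1]{P1} A.~N.~Panov, Quantum solvable algebras. Ideals and representations at roots of 1,
arXiv:math/0105250.

\bibitem[P2]{P2} A.~N.~Panov, Irreducible representations of quantum solvable algebras at roots of 1,
arXiv:math/0305376.

\bibitem[P3]{P3} A.~N.~Panov, Representations of quantum orders, arXiv:1010.1095.

\bibitem[PrS]{PrS} J.~H.~Przytycki, A.~S.~Sikora, Skein algebras of surfaces, Trans. Amer. Math. Soc.
371 (2019), 1309--1332.

\bibitem[PS]{PS} A.~Premet, S.~Skryabin, Representations of restricted Lie algebras and families of
associative ${\cal L}$-algebras, J. Reine Angew. Math. 507 (1999), 189--218.

\bibitem[S]{S} A.~Sevostyanov, Q-W-algebras, Zhelobenko operators and a proof of De
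Concini--Kac--Procesi conjecture, arXiv:2102.03208.

\end{thebibliography}
\end{document}
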